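\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\RB}{\mathcal{RB}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ZZ}{\mathbb{Z}}
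\newcommand{\Hh}{\mathrm{H}}
\newcommand{\Ph}{\mathrm{P}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ol}{\overline}

\title{The bi--elliptic classes on Prym moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Rcal_{g;2m}$ be the moduli space of smooth Prym curves of genus $g$ with $2m$ markings. Let $\RB^0_{g,0,2m}$ be the locus of bi--elliptic curves with $m$ pairs of conjugate markings whose double cover is pulled back from the elliptic curve. Carasca and Redigolo proved that its class is non--tautological when $g+m\ge 8$ is even. We settle all the remaining cases: the cohomology class is zero if $g+m\le 7$, or if $g=2$ and $m$ is odd, and it is non--tautological otherwise. We also prove that the $\lfloor (g+3)/2\rfloor$ components of the bi--elliptic locus in $\Rcal_g$ are linearly independent modulo tautological classes if and only if $g=12$ or $g\ge 14$. Thus the number of independent non--tautological algebraic classes of codimension $g-1$ on $\Rcal_g$ grows at least linearly in $g$.
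\end{abstract}

\maketitle

\section{Introduction}

The tautological ring of $\Mcal_g$, introduced by Mumford in \cite{Mum}, is the subring generated by the $\kappa$--classes. In the presence of markings one adds the $\psi$--classes. The basic examples of algebraic classes outside this ring come from the locus $\Bcal_{g,0,2m}\subset\Mcal_{g,2m}$ of bi--elliptic curves with $m$ pairs of conjugate points. Its class was shown to be non--tautological
\begin{itemize}[label=--]
\item for $(g,m)=(2,10)$ by Graber and Pandharipande \cite{GP},
\item for $g+m=12$ by van Zelm \cite{vZ},
\item for even $g+m\ge 16$ by Arena, Canning, Clader, Haburcak, Li, Mok and Tamborini \cite{ACC}. Faro and Tamborini \cite{FT} allow further free markings.
\end{itemize}
On the other hand, Canning and Larson showed that $[\Bcal_g]$ is tautological for $g\le 11$, see \cite{CL}.

\vskip 0.5em
In the Prym moduli space $\Rcal_g$, the bi--elliptic locus $\RB_g$ breaks into components $\RB_g^t$, for $0\le t\le\lfloor\frac{g-1}{2}\rfloor$, and $\RB_g'$, see \cite{Nar}. Carasca and Redigolo \cite{CR} discovered that $\RB_g^0$ becomes non--tautological earlier than $\Bcal_g$. They prove their Theorem 1.2 by showing that $[\RB^0_{g,0,2m}]\in\Hh^\bullet(\Rcal_{g;2m})$ is non--tautological whenever $g+m\ge 8$ is even. In \cite{CR6} they show that the Chow rings of $\Rcal_3$, $\Rcal_4$ and $\Rcal_6$ are tautological. Our first result gives the exact range for their class.

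\begin{theorem}\label{thm:main}
Let $g\ge 2$ and $m\ge 0$. The class $[\RB^0_{g,0,2m}]\in\Hh^{2(g+m-1)}(\Rcal_{g;2m})$ is zero if $g+m\le 7$, or if $g=2$ and $m$ is odd. In all other cases it is non--tautological.
\end{theorem}

So the parity hypothesis of \cite{CR} can be dropped for every $g\ge 3$. For this class it is necessary when $g=2$, and the bound $8$ is optimal in every genus. Table \ref{tab} compares the two results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$g$ & 2 & 3 & 4 & 5 & 6 & 7 & $\ge 8$\\ \hline
\cite{CR} & $6,8,\dots$ & $5,7,\dots$ & $4,6,\dots$ & $3,5,\dots$ & $2,4,\dots$ & $1,3,\dots$ & $m\equiv g\ (2)$\\ \hline
exact range & $6,8,\dots$ & $\ge 5$ & $\ge 4$ & $\ge 3$ & $\ge 2$ & $\ge 1$ & all\\ \hline
\end{tabular}
\vskip 0.5em
\caption{Values of $m$ for which $[\RB^0_{g,0,2m}]$ is non--tautological}\label{tab}
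\end{table}

Our second result replaces one non--tautological class by linearly many.

\begin{theorem}\label{thm:indep}
Let $g\ge 4$, and assume $g+m=12$ or $g+m\ge 14$. The $\lfloor\frac{g+3}{2}\rfloor$ classes
\[
[\RB^t_{g,0,2m}],\quad 0\le t\le\left\lfloor\tfrac{g-1}{2}\right\rfloor,\qquad\text{and}\qquad[\RB'_{g,0,2m}]
\]
are linearly independent in $\Hh^\bullet(\Rcal_{g;2m})$ modulo tautological classes. For $m=0$ the range is optimal: in every other genus the classes of the components of $\RB_g$ are linearly dependent.
\end{theorem}

The sum of these classes is the pullback of $[\Bcal_{g,0,2m}]$. For $g\ge4$, Theorem \ref{thm:indep} therefore also strengthens the results of \cite{vZ} and \cite{ACC} listed above. For individual components we get the following.

\begin{corollary}\label{cor:each}
For $g\ge 8$, every component of $\RB_g$ has non--tautological class, with the possible exception of $\RB_9^1$.
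\end{corollary}

We do not decide the case of $\RB^1_9$. Our vanishing statements are in cohomology, and they do not exclude other non--tautological classes when $g+m\le 7$.

\vskip 0.5em
Let us explain why odd $g+m$ needs a new argument. The earlier proofs restrict to curves made of two genus $1$ components, and detect the class with a cusp form of weight $g+m$. For $\SL_2(\ZZ)$ and $\Gamma_0(2)$ there is no such form of odd weight. We use no single boundary stratum in this case. Instead we reduce to genus $3$, and combine several classical test curves, in the style of \cite{HM}, over a varying curve of genus $2$, so that all boundary contributions cancel. The vanishing for $g+m\le 7$ comes from the modularity of elliptic Noether--Lefschetz cycles. With trivial coefficients this was conjectured by Greer and Lian (see \cite{GLS}), and proved in cohomology by Garc\'ia, Greer and Iribar L\'opez \cite{GGI} and by Yao \cite{Yao}. We need a version with local coefficients, which we deduce from work of Funke and Millson \cite{FM}.

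\subsection{Structure of the paper}
Section \ref{sec:prelim} sets up the bi--elliptic classes and shows how to trade genus for pairs of markings. Section \ref{sec:two} treats genus $2$. Section \ref{sec:mod} proves the vanishing results. Section \ref{sec:proof} passes from genus $2$ to genus $3$ and concludes.

\subsection{Notation}
We work over $\CC$, with stacks and with rational cohomology.
\begin{itemize}
\item $\Rcal_{g;n}$: The stack of $(C,\eta,p_1,\dots,p_n)$, with $(C,p_1,\dots,p_n)\in\Mcal_{g,n}$ and $\eta$ a non--trivial $2$--torsion point of $\Pic(C)$. We also view $\eta$ as a local system, and we allow any finite set of markings.
\item $u:\Rcal_{g;n}\to\Mcal_{g,n}$: The forgetful map. The tautological ring of $\Rcal_{g;n}$ is generated by the pullbacks of the $\kappa$-- and $\psi$--classes.
\item $\Rcal^\et_{g;n}$: The stack of stable pointed curves with a non--trivial $2$--torsion line bundle. It is separated and \'etale over $\ol\Mcal_{g,n}$. The locus of curves with rational tails is $\Rcal^\rt_{g;n}$.
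\item $\Ccal\to\Rcal_g$: The universal curve. The local system $\VV$ has fibre $\Hh^1(C)$, and $\VV_\lambda$ is attached to the representation of $\Sp_{2g}$ of highest weight $\lambda$.
\item $\Acal$: The stack of principally polarised abelian $g$--folds with a non--zero $2$--torsion point.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Pure and negligible classes}
For a smooth separated Deligne--Mumford stack $X$, let $\Ph^i(X):=W_i\Hh^i(X)$ be the pure cohomology. It contains the algebraic classes, and it is preserved by products, pullbacks and proper pushforwards. If $D\to X$ is proper, with $D$ smooth, and $X^\circ$ is the complement of the image, then
\begin{equation}\label{eq:exc}
\Ph^\bullet(D)\longrightarrow\Ph^\bullet(X)\longrightarrow\Ph^\bullet(X^\circ)\longrightarrow0
\end{equation}
is exact \cite[\S8.2]{Del}.

\begin{definition}
A class on a finite \'etale cover of $\Mcal_{g,n}$ is \emph{negligible} if it has the form $\sum_{i=1}^n\psi_iy_i$ with each $y_i$ pure.
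\end{definition}

Pullback and pushforward between such covers preserve negligible classes. By Looijenga \cite{Loo}, the tautological ring of $\Mcal_g$ vanishes in codimension at least $g-1$. Hence \emph{every tautological class of codimension at least $g-1$ on $\Rcal_{g;n}$ is negligible}. We will show that our classes are not negligible.

\subsection{Generalities on the bi--elliptic classes}
Let $\Ycal_{g,m}$ be the stack of curves in $\Mcal_{g,2m}$ with an involution $\iota$ which exchanges $p_{2i-1}$ and $p_{2i}$ for all $i$, and whose quotient $f:C\to E$ has genus $1$. It is smooth and irreducible, and finite over $\Mcal_{g,2m}$ of codimension $g+m-1$. Let $\beta_{g,m}\in\Hh^\bullet(\Mcal_{g,2m})$ be the pushforward of its fundamental class.

We attach a \emph{type} to each $(C,\iota,\eta)$. If $\iota^*\eta\not\cong\eta$, the type is $*$. Otherwise $\iota$ has two lifts to $\eta$, which differ by a sign and are involutions. A lift acts by $-1$ over an even number $2t$ of the $2g-2$ fixed points, and the type is $t$. The types $t$ and $g-1-t$ are identified. The quotients of the double cover by the two lifts have genera $t+1$ and $g-t$. So type $t$ defines $\RB^t_{g,0,2m}$ and type $*$ defines $\RB'_{g,0,2m}$. Put $M:=f^*\Pic(E)[2]$, a group of order $4$. Type $0$ means $\eta\in M$. Type $*$ means that $\eta$ has non--trivial norm, that is, $\eta\notin M^\perp$ for the Weil pairing.

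Let $\Ycal^t_{g,m}$ be the part of type $t$ of $\Ycal_{g,m}\times_{\Mcal_g}\Rcal_g$, and let $b^t_{g,m}\in\Hh^\bullet(\Rcal_{g;2m})$ be its class. This is the class of the corresponding component of the bi--elliptic locus, up to a factor $2$ when $(g,m)=(2,0)$. For a function $\varphi$ on the set of types, put
\[
b_{g,m}(\varphi):=\sum_t\varphi(t)\,b^t_{g,m},\qquad\text{so that}\qquad b_{g,m}(\mathbf 1)=u^*\beta_{g,m}.
\]

Let $\ol\Ycal_{g,m}$ be the stack of stable pointed curves with an involution which are limits of objects of $\Ycal_{g,m}$. It is finite and unramified over $\ol\Mcal_{g,2m}$. Locally it is the fixed locus of $\iota$ in the deformation space, so it is smooth. Its pullback to $\Rcal^\et_{g;2m}$ is thus again partitioned by type, and this defines an extension $\ol b_{g,m}(\varphi)$ of $b_{g,m}(\varphi)$.

\begin{remark}\label{rem:node}
At a fixed node $xy=s$, the involution acts by $(x,y)\mapsto(y,x)$ or by $(x,y)\mapsto(-x,-y)$. In both cases $s$ is invariant. So, at a curve all of whose nodes are fixed, $\ol\Ycal_{g,m}$ meets the boundary stratum transversally, in the fixed locus of $\iota$ on that stratum. A node of the first kind is the limit of two fixed points, which carry the same sign as the node. A node of the second kind is the limit of no fixed point.
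\end{remark}

\subsection{Pullbacks to the irreducible boundary}
For a function $\varphi$ on types in genus $g$, define $\partial\varphi$ on types in genus $g-1$ by
\[
\partial\varphi(t):=\varphi(t)+\varphi(t+1),\qquad\partial\varphi(*):=2\varphi(*).
\]
The next lemma rests on the fact, also used in \cite{vZ,ACC,CR}, that a boundary class restricts to the boundary as a multiple of $\psi$--classes.

\begin{lemma}\label{lem:loop}
Let $g\ge3$ and assume that $b_{g,m}(\varphi)$ is negligible. Then
\begin{enumerate}[label=$\roman*)$]
\item $b_{g-1,m+1}(\partial\varphi)$ is negligible on $\Rcal_{g-1;2m+2}$;
\item $\varphi(1)\,\beta_{g-1,m+1}$ is negligible on $\Mcal_{g-1,2m+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ parametrise $(C,p_1,\dots,p_{2m},x,x')\in\Mcal_{g-1,2m+2}$ together with a non--trivial $2$--torsion bundle on $C/(x\sim x')$. Each $2$--torsion bundle on $C$ descends in two ways. So $S$ is the disjoint union of an \'etale double cover of $\Rcal_{g-1;2m+2}$ and a copy of $\Mcal_{g-1,2m+2}$.

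Restrict to the open part of $\Rcal^\et_{g;2m}$ where the curve is irreducible with at most one node. By \eqref{eq:exc} we can write there $\ol b_{g,m}(\varphi)=\sum\psi_iy_i+\xi_*y$, with $y_i$ and $y$ pure and $\xi$ the inclusion of the boundary divisor. Its pullback to $S$ is $\sum\psi_iy_i-(\psi_x+\psi_{x'})y$, which is negligible.

By Remark \ref{rem:node}, this pullback is the sum of two reduced loci, weighted by $\varphi$. On the first, $\iota$ is a bi--elliptic involution of $C$ which exchanges $x$ and $x'$. If $\eta$ has type $t$ on $C$, its two descents have opposite signs at the node, so they have types $t$ and $t+1$. If $\eta$ has type $*$, so do both descents. The non--trivial descent of the trivial bundle has type $1$. Pushing the first locus forward to $\Rcal_{g-1;2m+2}$ and to $\Mcal_{g-1,2m+2}$ thus gives the classes in $i)$ and $ii)$.

On the second locus, $\iota$ is a hyperelliptic involution which fixes $x$ and $x'$. It remains to show that the image of each of its components is negligible. Let $\mathcal H$ parametrise hyperelliptic curves of genus $g-1$ with a $2$--torsion bundle, ordered Weierstrass points $w_1,w_2,\dots$, and distinct markings as follows: $m$ conjugate pairs, the point $x'=w_2$, and a free point $x$. Each connected component of $\mathcal H$ is smooth, and finite over $\Rcal_{g-1;2m+2}$ or $\Mcal_{g-1,2m+2}$. The images in question are the images of the divisors $\{x=w_1\}$ in these components. Since $\Pic(\Mcal_{0,2g})=0$, we have $\psi_x=(2g-4)[x=w_1]$ on $\mathcal H$. The projection formula concludes the proof.
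\end{proof}

\section{The Cohomology of \texorpdfstring{$\Rcal_{2;n}$}{R(2;n)}}\label{sec:two}

In this section $g=2$. We isolate the part of the cohomology which comes from $\VV_{m,m}$. The role of this local system for $\Mcal_{2,n}$ was found by Petersen and Tommasi \cite{PT}.

\subsection{Some projections}
Let $N$ be a finite set and $\Ccal^N\to\Rcal_2$ the fibre power. For $a\in N$, let $h_a$ be the hyperelliptic involution, $K_a$ the relative canonical class and $W_a$ the Weierstrass divisor of the factor $a$. As $\Pic(\Mcal_2)_\QQ=0$, we have
\begin{equation}\label{eq:div}
[W_a]=3K_a,\qquad[\Delta_{ab}]+h_a^*[\Delta_{ab}]=K_a+K_b.
\end{equation}
Adjunction gives $K_a|_{W_a}=0$, and so $K_a^2=0$. Every multiple $K_ay$ is pushed forward from $W_a$, hence is $h_a$--invariant. In particular $K_ay=0$ if $h_a^*y=-y$. The quotient by $h_a$ is a conic bundle. So the $h_a$--invariant classes are those of the form $y_0+K_ay_1$, with $y_0,y_1$ pulled back from $\Ccal^{N\setminus a}$. The classes which are anti--invariant under every $h_a$ form $\Hh^{\bullet-\#N}(\Rcal_2,\VV^{\otimes N})$.

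Fix $n=2m\ge6$. Let $\WW$ be the $\VV_{m,m}$--isotypic part of $\VV^{\otimes n}$, and put $Q:=\Hh^2(\Rcal_2,\WW)$. Taking the anti--invariant part and projecting to $\WW$ defines
\[
\pr:\Hh^{n+2}(\Ccal^n)\longrightarrow Q.
\]
The group $\mathfrak S_n$ acts by permuting the factors of $\Ccal^n$. Its invariants in $\VV^{\otimes n}$ are $\wedge^n\VV=0$, so
\begin{equation}\label{eq:noinv}
Q^{\mathfrak S_n}=0.
\end{equation}
For an $n$--tuple $J$ of distinct elements of $N$, define $\pr_J:\Hh^{n+2}(\Ccal^N)\to Q$ as follows: multiply by $\prod_{a\notin J}K_a/2$, push forward to $\Ccal^J=\Ccal^n$, and apply $\pr$. By \eqref{eq:div}, this amounts to placing each point outside $J$ at a Weierstrass point and averaging. We have $\pr_Jh_a^*=-\pr_J$ for $a\in J$, and $\pr_Jh_a^*=\pr_J$ for $a\notin J$.

\begin{lemma}\label{lem:kill}
The map $\pr_J$ kills multiples of each $K_a$. It also kills classes pushed forward from $W_a$, from $\Delta_{ab}$, or from $h_a(\Delta_{ab})$.
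\end{lemma}

\begin{proof}
A class pushed forward from $W_a$ is $h_a$--invariant and is killed by $K_a$. So it is killed by $\pr_J$, whether or not $a\in J$. This includes the multiples of $K_a$.

Consider $\Delta_{ab*}y$. If $b\notin J$, the pushforward of $K_b\Delta_{ab*}y$ along the factor $b$ is $K_ay$, and we are done. The case $a\notin J$ is the same. If $a,b\in J$, we may assume $N=J$. Only the part of $y$ which is invariant under the involution of the doubled point contributes. Up to a multiple of $K_a$, the class is then $[\Delta_{ab}]\,y_0$ with $y_0$ pulled back from $\Ccal^{n-2}$. Its anti--invariant part comes from $\Hh^2(\Rcal_2,\VV^{\otimes(n-2)})$ by a map of local systems, and $\VV_{m,m}$ does not occur in $\VV^{\otimes(n-2)}$. The case of $h_a(\Delta_{ab})$ follows by applying $h_a$.
\end{proof}

Let $\Rcal^\flat_{2;N}\subset\Ccal^N$ be the complement of all these divisors. By \eqref{eq:exc}, $\pr_J$ descends to $\Ph^{n+2}(\Rcal^\flat_{2;N})$. By restriction it is defined on pure classes of $\Rcal_{2;N}$ and of $\Rcal^\rt_{2;N}$. It kills negligible classes.

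For $a,b\in N$, let $\ol N$ be obtained by identifying $a$ and $b$ to one element $c$. Let $\sigma_{ab}:\Rcal^\rt_{2;\ol N}\to\Rcal^\rt_{2;N}$ attach at $c$ a rational curve carrying $a$ and $b$.

\begin{lemma}\label{lem:coll}
For $y\in\Ph^{n+2}(\Rcal^\rt_{2;N})$ we have $\pr_J(\sigma_{ab}^*y)=\sum_{J'}\pr_{J'}(y)$, where $J'$ runs over the one or two lifts of $J$ to $N$.
\end{lemma}

\begin{proof}
The union of $\Rcal_{2;N}$ and $\sigma_{ab}(\Rcal_{2;\ol N})$ is open in $\Ccal^N$. So we may assume that $y$ lives on $\Ccal^N$, that $\sigma_{ab}$ is the diagonal, and that $y$ is an eigenvector of $h_a$ and $h_b$. If $y$ is $h_b$--invariant, then up to a multiple of $K_b$ it is pulled back from $\Ccal^{N\setminus b}$, and the formula is clear. The same holds for $a$.

Let $y$ be anti--invariant under both. The right side vanishes, since each $J'$ omits $a$ or $b$. The class $\sigma_{ab}^*y$ is $h_c$--invariant, and $K_c\,\sigma_{ab}^*y=\sigma_{ab}^*(K_ay)=0$. So the left side vanishes too.
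\end{proof}

Now take $N=\{1,\dots,n,x,x'\}$. Let $\nu:\widetilde\Rcal\to\Rcal^\rt_{2;N}$ be the \'etale double cover of descents of $\eta$ to the curve with $x$ and $x'$ glued. The map $\sigma_{xx'}$ has two lifts $\sigma^0,\sigma^1$ to $\widetilde\Rcal$. The glued curve has a nodal elliptic tail, on which the descent is trivial for $\sigma^0$ and non--trivial for $\sigma^1$.

\begin{lemma}\label{lem:cover}
For $y\in\Ph^{n+2}(\widetilde\Rcal)$ and any $J$, we have $\pr_J(\sigma^{0*}y)=\pr_J(\sigma^{1*}y)=\pr_J(\sigma_{xx'}^*(\tfrac12\nu_*y))$.
\end{lemma}

\begin{proof}
We may assume that $y$ is anti--invariant for $\nu$, and must show that $\pr_J(\sigma^{0*}y)=0$. As before we may assume that $y$ lies in
\[
\Hh^{n+2}(\Ccal^N,\eta_x\otimes\eta_{x'})=\Hh^n(\Ccal^n,\mathbb U),
\]
where $\mathbb U$ is the rank $4$ local system with fibre $\Hh^1(C,\eta)^{\otimes2}$. The double cover defined by $\eta$ is a $(\ZZ/2)^2$--cover of $\mathbb P^1$ whose intermediate curves have genera $2$, $1$ and $0$. So a lift of the hyperelliptic involution acts on $\Hh^1(C,\eta)$ by a sign, and acts trivially on $\mathbb U$. Hence $\sigma^{0*}y$ is $h_c$--invariant, which settles the case $c\in J$.

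If $c\notin J$, only the part of $y$ which is anti--invariant under $h_1,\dots,h_n$ matters. This part is a map $\mathbb U^\vee\to\VV^{\otimes n}$, and $\pr_J(\sigma^{0*}y)$ comes from $\Hh^2(\Rcal_2,\mathbb U^\vee)$ through this map. Its projection to $\WW$ is zero, since $\VV_{m,m}$ is irreducible of rank greater than $4$.
\end{proof}

\subsection{The bi--elliptic classes in genus 2}
Over $\Ycal_{2,0}$, let $\Gamma_{ab}$ be the graph of $\iota$ in the factors $a,b$. Applying $\iota$ to \eqref{eq:div} gives
\begin{equation}\label{eq:graph}
[\Gamma_{ab}]=\tfrac12(K_a+K_b)+\gamma_{ab},
\end{equation}
where $\gamma_{ab}=\gamma_{ba}$ is anti--invariant under $h_a$ and $h_b$. It is given by a flat section $\gamma$ of $\VV_{1,1}\subset\VV^{\otimes2}$, namely the action of $\iota$ on $\Hh^1(C)$. The next proof adapts the restriction to the diagonal of \cite{GP} and \cite{CR}. The new point is that a single cusp form serves for all $m$.

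\begin{proposition}\label{prop:two}
Let $m$ be even. If $m\ge6$, then $\pr(b^0_{2,m})\ne0$. If $m\ge10$, then $\pr(u^*\beta_{2,m})\ne0$.
\end{proposition}

\begin{proof}
Let $\gamma^m$ be the projection of $\gamma^{\otimes m}$ to $\VV_{m,m}\subset\Sym^m\VV_{1,1}$. By \eqref{eq:graph}, $\pr(b^0_{2,m})$ is the class in $\Hh^2(\Rcal_2,\VV_{m,m})\subset Q$ of the divisor $\Ycal^0_{2,0}$ with coefficient $\gamma^m$. It extends to a class $z$ on $\Acal$, given by the surfaces with an elliptic curve of degree $2$ which contains $0$ and $\eta$.

The complement of $\Rcal_2$ in $\Acal$ is the smooth divisor of products. Consider the map into this divisor
\[
j:\Rcal_{1;1}\times\Rcal_{1;1}\to\Acal,\qquad((E_1,\eta_1),(E_2,\eta_2))\mapsto(E_1\times E_2,\eta_1+\eta_2).
\]
Suppose that $z$ vanishes on $\Rcal_2$. By the Gysin sequence, $z$ is pushed forward from the divisor. So $j^*z$ is a multiple of the first Chern class of the normal bundle, which vanishes on $\Rcal_{1;1}^2$. We show that $j^*z\ne0$.

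An elliptic subgroup of degree $2$ in $E_1\times E_2$ is the graph of an isomorphism. It contains $\eta_1+\eta_2$ exactly when this isomorphism sends $\eta_1$ to $\eta_2$. Hence $j^*z$ is a positive multiple of the diagonal with coefficient $\gamma^m$.

We have $j^*\VV_{1,1}=\QQ\oplus\VV'$ with $\VV'=\VV_1\boxtimes\VV_1$. On the diagonal, $\gamma$ is a non--isotropic vector of $\VV'$, because $\iota$ exchanges the two factors. The dual of $\VV_{m,m}$ consists of the harmonic polynomials of degree $m$ on the quadratic space $\VV_{1,1}$. Every homogeneous polynomial on the hyperplane $\VV'$ extends to a harmonic one. Dually,
\[
\Sym^m\VV'=\bigoplus_{l\le m,\ l\equiv m\ (2)}\VV_l\boxtimes\VV_l
\]
is a direct summand of $j^*\VV_{m,m}$. As $\gamma$ is non--isotropic, $\gamma^m$ has a non--zero component in each term. So the component of $j^*z$ in $\Hh^2(\Rcal_{1;1}^2,\VV_l\boxtimes\VV_l)$, viewed as a correspondence, is a non--zero multiple of the natural map
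\[
\Hh^1_c(\Rcal_{1;1},\VV_l)\longrightarrow\Hh^1(\Rcal_{1;1},\VV_l).
\]
By Eichler--Shimura, this map is non--zero if $\Gamma_0(2)$ has a non--zero cusp form of weight $l+2$. We take $l=6$.

The same proof without $\eta$, with $l=10$ and the cusp form of weight $12$ for $\SL_2(\ZZ)$, gives a non--zero class in $\Hh^2(\Mcal_2,\VV_{m,m})$. Its pullback $\pr(u^*\beta_{2,m})$ is non--zero, as $u^*$ is injective.
\end{proof}

\begin{proposition}\label{prop:odd}
If $m$ is odd, then $b^0_{2,m}=0$.
\end{proposition}

\begin{proof}
We work over $\Ycal^0_{2,0}$. For distinct $a,b,c$, put $y:=[\Delta_{ac}]\gamma_{ab}=[\Delta_{ac}]\gamma_{bc}$. Then $h_a^*y=-h_c^*y$, so \eqref{eq:div} gives
\[
2y=(y+h_c^*y)+(y+h_a^*y)=(K_a+K_c)(\gamma_{ab}+\gamma_{bc})=K_c\gamma_{ab}+K_a\gamma_{bc}.
\]
Away from the diagonals, any two of the classes $K_a\gamma_{bc}$, $K_b\gamma_{ac}$, $K_c\gamma_{ab}$ thus have sum zero. So all three vanish there. By \eqref{eq:graph}, $b^0_{2,m}$ is the pushforward of
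\[
\prod_{i=1}^m\gamma_{2i-1,2i}+\prod_{i=1}^m\tfrac12(K_{2i-1}+K_{2i}).
\]
The second term gives a multiple of $b^0_{2,0}$. This divisor class is zero, as the coarse space of $\Rcal_2$ is a finite quotient of $\Mcal_{0,6}$. Composing $\iota$ with the hyperelliptic involution defines an automorphism of $\Ycal^0_{2,0}$ over $\Rcal_2$, because in genus $2$ type $0$ just means $\iota^*\eta\cong\eta$. It changes the sign of $\gamma$. For odd $m$ the first term therefore pushes forward to zero.
\end{proof}

\section{Modular Relations}\label{sec:mod}

\subsection{Noether--Lefschetz cycles with coefficients}
Let $g\ge2$ and $j\ge0$. In this section cohomology has complex coefficients. Let $\Lambda=\ZZ^{2g}$ be the symplectic lattice, fix $0\ne\eta\in\Lambda/2\Lambda$, and let $\Gamma\subset\Sp(\Lambda)$ be its stabiliser, so that $\Acal=[\Gamma\backslash\HH_g]$. The lattice $L:=\mathrm{Hom}(\ZZ^2,\Lambda)$, with quadratic form $\mathsf q(v)=\langle v_1,v_2\rangle$, is even unimodular of signature $(2g,2g)$.

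A point $(z,A)\in\HH\times\HH_g$ defines complex structures on $\RR^2=\Hh_1(\CC/(\ZZ+z\ZZ),\RR)$ and on $\Lambda_\RR$. It splits $L_\RR$ into the positive definite space of linear maps and the negative definite space of antilinear maps. This maps $\HH\times\HH_g$ to the symmetric space of $L_\RR$. Let $s_v$ be the antilinear part of $v$, and $D_v$ its zero locus. If $\mathsf q(v)>0$, then $s_v$ vanishes transversally in codimension $g$. If $v\ne0$ and $\mathsf q(v)\le0$, then $D_v$ is empty.

Let $\chi$ be a function on $L_\QQ$ which is supported on a lattice, periodic under a lattice, and invariant under $\SL_2(\ZZ)\times\Gamma$. Its finite Fourier transform $\widehat\chi$ has the same properties. For $\theta\in\wedge^2\VV$, let $\theta^j$ be the projection of $\theta^{\otimes j}$ to $\VV_{j,j}$. For $d>0$, the cycle
\[
\sum_{\mathsf q(v)=d}\chi(v)\,D_v\otimes(v_1\wedge v_2)^j
\]
descends to $\Mcal_{1,1}\times\Acal$, and its support is finite over $\Acal$. Let $Z_d(\chi)\in\Hh^{2g-2}(\Acal,\VV_{j,j})$ be its pushforward. For the case $j=0$ of the next statement, see \cite{GGI,Yao}.

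\begin{proposition}\label{prop:mod}
There are classes $Z_0(\chi)$ such that $Z(\chi):=\sum_{d\ge0}Z_d(\chi)q^d$, with $q=e^{2\pi i\tau}$, is holomorphic on $\HH$ and
\[
Z(\chi)(-1/\tau)=\tau^{2g+2j}Z(\widehat\chi)(\tau).
\]
The class $Z_0(\chi)$ is zero if $j>0$, and is a polynomial in the $\lambda$--classes if $j=0$.
\end{proposition}

\begin{proof}
By a Schwartz form we mean a function from $L_\RR$ to differential forms on the symmetric space which is equivariant for the identity component of the orthogonal group, and is a polynomial times the Gaussian $e^{-\pi\|v\|^2}$ of the majorant. Let $\omega_0$ be the Kudla--Millson form \cite{KM}, of degree $2g$. Suitably normalised, $e^{2\pi\mathsf q(v)}\omega_0(v)$ is the pullback by $s_v$ of the Mathai--Quillen Thom form \cite{Bra}. Funke and Millson \cite[\S\S5--6]{FM} construct a Schwartz form $\omega$ of degree $2g$, with values in harmonic symmetric tensors of degree $2j$, such that:
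\begin{itemize}[label=--]
\item $\omega$ is closed and has weight $2g+2j$ for the Weil representation of $\SL_2(\RR)$;
\item the lowering operator sends $\omega$ to $d\omega'$, for a Schwartz form $\omega'$ of weight $2g+2j-2$;
\item $\omega$ differs from $\omega_0(v)\otimes(v^{2j})_{\mathrm{harm}}$ by the differential of a Schwartz form.
\end{itemize}
We pull these forms back to $\HH\times\HH_g$ and apply the map $v^{2j}\mapsto(v_1\wedge v_2)^j$ to the coefficients. This map factors through harmonic tensors, since $\VV_{j,j}$ does not occur in tensors of degree $2j-2$. With $y=\operatorname{Im}\tau$, the theta series of $\omega$ is
\[
\Theta(\chi)=\sum_d\Theta_d(y)\,q^d,\qquad\Theta_d(y)=y^{-j}e^{2\pi dy}\sum_{\mathsf q(v)=d}\chi(v)\,\omega(\sqrt y\,v).
\]
By Poisson summation it satisfies the transformation law in the statement.

We first check that $\Theta(\chi)$ can be integrated over $\Mcal_{1,1}$. Let $A$ stay in a compact set, and let $z$ lie in the standard fundamental domain. With $r=\operatorname{Im}z$, the majorant is
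\begin{equation}\label{eq:maj}
\|v\|^2=r\,|v_1|^2+r^{-1}|v_2-(\operatorname{Re}z)\,v_1|^2.
\end{equation}
Write the forms in an invariant frame and apply Poisson summation in $v_2$. Up to phases and a power of $r$, the terms become values of the partial Fourier transform of $\omega$ at $\sqrt r$ times the points of a lattice. After this transform, the Weil representation acts by linear substitutions. So a vector of non--zero weight vanishes at the origin. This applies to $\omega$, to $\omega'$ and to their derivatives. Their theta series therefore decay exponentially as $r\to\infty$. It follows that $\int_{\Mcal_{1,1}}\Theta(\chi)$ is a closed form on $\Acal$ whose class is holomorphic in $\tau$. In particular the class of $\int_{\Mcal_{1,1}}\Theta_d(y)$ is independent of $y$. We compute it by letting $y\to\infty$.

Let $d\ne0$. Then $v_1\ne0$ in every term, so by \eqref{eq:maj} the sum over $\mathsf q(v)=d$ decays exponentially in $r$ for any Schwartz form. We may thus replace $\omega$ by $\omega_0(v)\otimes(v_1\wedge v_2)^j$. The term of $v$ is then the pullback of the Thom form by $\sqrt y\,s_v$, with coefficient $\chi(v)(v_1\wedge v_2)^j$. As a current, this pullback tends to $D_v$. Moreover $2|s_v|^2=\|v\|^2-2d$. So $|s_v|\le1$ occurs only for finitely many $v$ and for bounded $r$, and the contribution of the region $|s_v|>1$ tends to zero. The limit is $Z_d(\chi)$ if $d>0$, and $0$ if $d<0$.

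Let $d=0$. The terms with $v_1\ne0$ contribute $0$ in the limit, by the same estimate. The others sum to $y^{-j}G(r/y)$, where $G(t)=\sum_{v_2}\chi(0,v_2)\,\omega(0,v_2/\sqrt t)$ in the invariant frame. The Poisson argument above shows that $G$ is bounded, and $G(t)\to\chi(0)\omega(0)$ as $t\to0$. Since $\Mcal_{1,1}$ has finite volume, the limit is zero if $j>0$. If $j=0$, it is an invariant form on $\HH_g$, hence a polynomial in the Chern forms of the Hodge bundle.
\end{proof}

\subsection{Vanishing of the bi--elliptic classes}

\begin{proposition}\label{prop:van}
\begin{enumerate}[label=$\roman*)$]
\item If $g+m\le7$, then $b^0_{g,m}=0$.
\item If $g\le11$ or $g=13$, then $\beta_{g,0}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We pull the series $Z(\chi)$ back to $\Rcal_g$. The constant terms vanish by \cite{Loo}. A vector $v\in L$ with $\mathsf q(v)=1$ contributes nothing, since Jacobians of smooth curves are indecomposable. Vectors $v\in L$ with $\mathsf q(v)=2$ correspond to double covers $f:C\to E$, with $v=f^*$. So the preimage of their cycle is supported on the irreducible stack $\Ycal_{g,0}$, pulled back to $\Rcal_g$. This has the expected codimension $g-1$, so it occurs with a positive multiplicity.

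For $ii)$, take $j=0$ and let $\chi=\widehat\chi$ be the characteristic function of $L$. We get a modular form of weight $2g$ for $\SL_2(\ZZ)$ whose expansion starts with a positive multiple of $u^*\beta_{g,0}\,q^2$. It is divisible by the square of the cusp form of weight $12$. So it is zero if $2g<24$ or $2g=26$.

For $i)$, let $\chi$ be supported on $L$ and given there by
\[
\chi(v)=\#\{e\in(\ZZ/2)^2: v(e)=\eta\text{ in }\Lambda/2\Lambda\}.
\]
This is a sum of three $\SL_2(\ZZ)$--translates of the characteristic function of a coset of $2\Lambda\oplus\Lambda$. So $\widehat\chi$ is supported on the translates of the dual lattice $\Lambda\oplus\frac12\Lambda$. There $\mathsf q$ takes values in $\frac12\ZZ$. If $\mathsf q(v)=\frac12$, then $\langle v_1,2v_2\rangle=1$, so $D_v$ again lies over the decomposable locus. Thus $Z(\chi)$ is a series in $q$ and $Z(\widehat\chi)$ is a series in $q^{1/2}$. Hence $Z(\chi)$ is modular for $\Gamma_0(2)$, and on $\Rcal_g$ it vanishes to order at least $2$ at both cusps. A non--zero form of weight $k$ for $\Gamma_0(2)$ has $k/4$ zeros. So $Z(\chi)$ vanishes on $\Rcal_g$ if $2g+2j<16$.

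For $v=f^*$, the value $\chi(v)$ is $1$ in type $0$ and is $0$ otherwise. The coefficient of $q^2$ therefore gives
\begin{equation}\label{eq:van}
\rho_*(\theta^j)=0\quad\text{in }\Hh^{2g-2}(\Rcal_g,\VV_{j,j})\qquad\text{for }g+j\le7.
\end{equation}
Here $\rho:\Ycal^0_{g,0}\to\Rcal_g$ is the forgetful map, and $\theta\in\wedge^2\VV$ is the pullback of the generator of $\wedge^2\Hh^1(E)$.

Let $\Jcal\to\Rcal_g$ be the universal Jacobian. The multiplication maps split the Leray filtration of $\Jcal^m$, compatibly with base change and with $\rho_*$. Over $\Ycal^0_{g,0}$, the kernel of the norm map to $\Pic^0(E)$ is a divisor in $\Jcal$. Its class lies in the summand $\Hh^0(\wedge^2\VV)$, as the same holds for the zero section over $\Mcal_{1,1}$, and it equals $\theta$. So $b^0_{g,m}$ is the pullback of
\[
\rho_*(\theta^{\otimes m})\in\Hh^{2g-2}(\Rcal_g,(\wedge^2\VV)^{\otimes m})\subset\Hh^\bullet(\Jcal^m)
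\]
under the map $\Rcal_{g;2m}\to\Jcal^m$ given by the differences $p_{2i-1}-p_{2i}$.

The tensor $\theta^{\otimes m}$ is fixed by $\Sp_2\times\Sp_{2g-2}$. By the Cartan--Helgason theorem \cite[Ch.~V, \S4]{Hel}, the irreducible representations of $\Sp_{2g}$ with a non--zero fixed vector are those of highest weight $(j,j)$, and the fixed space is a line. This line is spanned by $\theta^j$, which is non--zero because Cartan products of non--zero vectors are non--zero. Hence $\theta^{\otimes m}=\sum_{j\le m}\ell_j(\theta^j)$ for some $\Sp_{2g}$--equivariant maps $\ell_j:\VV_{j,j}\to(\wedge^2\VV)^{\otimes m}$. Now \eqref{eq:van} gives $i)$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

\subsection{A key proposition}
By Proposition \ref{prop:odd}, Lemma \ref{lem:loop} cannot reach odd $g+m$ from genus $2$. The following statement raises the genus and keeps the markings.

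\begin{proposition}\label{prop:key}
Let $n=2m\ge6$. There is a linear map $\Phi:\Ph^{n+4}(\Rcal_{3;n})\to Q$ which kills negligible classes and satisfies
\[
\Phi(b_{3,m}(\varphi))=\Big(\frac{4-m}{3}\,\varphi(0)+2\varphi(1)\Big)\pr(b^0_{2,m})+\frac{10-m}{3}\,\varphi(*)\,\pr(b^*_{2,m}).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the test families.} Let $B\to\Rcal^\flat_{2;n}$ be the \'etale cover of degree $6$ given by the choice of a Weierstrass point $w$. Define $\pr$ on $\Ph^{n+2}(B)$ by pushing forward and dividing by $6$. Fix a smooth elliptic curve $F$, with the trivial bundle $\eta^0$ and a non--trivial $2$--torsion bundle $\eta^1$. For $(C,\eta,p_1,\dots,p_n,w)\in B$ and $\epsilon\in\{0,1\}$, consider the following complete curves in $\Rcal^\et_{3;n}$. When two special points meet, we insert a rational component as usual.
\begin{itemize}[label=--]
\item $T_{\mathrm{pen}}$: attach at $w$ a general pencil of plane cubics, along a base point and with the trivial bundle.
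\item $T_0^\epsilon$: attach $(F,\eta^\epsilon)$ at a moving point $x\in C$.
\item $T_i^\epsilon$, for $1\le i\le n$: attach $(F,\eta^\epsilon)$ at $p_i$, and let the marking $i$ move on $F$.
\item $T_{\mathrm{node}}$: glue a moving point $x\in C$ to $x'=w$, and take either descent of $\eta$. This curve is an \'etale double cover of $C$.
\end{itemize}
Each of them gives a smooth proper family $\pi:T\to B$ with a map $t:T\to\Rcal^\et_{3;n}$. For $z\in\Ph^{n+4}(\Rcal^\et_{3;n})$, put $\Phi_T(z):=\pr(\pi_*t^*z)$. Write $\Phi^\epsilon:=\sum_{i=0}^n\Phi_{T_i^\epsilon}$ and define
\[
\Phi:=\Phi_{T_{\mathrm{node}}}+\frac{m+2}{3}\,\Phi_{T_{\mathrm{pen}}}+\frac{1-m}{6}\,\Phi^0+\frac12\,\Phi^1.
\]

\emph{Step 2: $\Phi$ kills boundary classes.} Let $\xi:D\to\Rcal^\et_{3;n}$ be the normalisation of the boundary, which parametrises curves with a chosen node. Let $y\in\Ph^{n+2}(D)$. Each test family has one persistent node, and further nodes appear transversally along sections of $\pi$. By the excess intersection formula, $t^*\xi_*y$ is a sum over these nodes. The persistent node contributes $y$ times minus the sum of the $\psi$--classes at its branches. Any other node contributes the pushforward of $y$ from the section where it appears.

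Let $e^\epsilon\in Q$ be $\pr$ of the restriction of $y$ to the curves with tail $(F,\eta^\epsilon)$ at $w$, the separating node being chosen. It does not change when the tail is deformed, even to a nodal one. Pull $y$ back to the stack $\widetilde\Rcal$ of Lemma \ref{lem:cover}, and put $y':=\frac12\nu_*y$. Let $e:=\pr_{(1,\dots,n)}(y')$. Let $e_i$ be defined in the same way, with $x$ in place of the entry $i$. Below we use that $\pr$ kills multiples of the $K_i$, that $K_w=0$, and that $K_x=2[x=w]$.

On $T_{\mathrm{pen}}$, the persistent node has normal bundle of degree $-1$. There are $12$ nodal cubics, and each contributes $e$ by Lemmas \ref{lem:cover} and \ref{lem:coll}. So
\[
\Phi_{T_{\mathrm{pen}}}(\xi_*y)=12e-e^0.
\]

On $T_0^\epsilon$, the normal class is $-2[x=w]-\sum_i[x=p_i]$. At $x=p_i$, a rational bridge carrying the marking $i$ joins $C$ to $F$. Its node on $F$ is the persistent one and counts with sign $-1$. Its node on $C$ is new and counts with sign $+1$. On $T_i^\epsilon$ the same curve appears when the marking reaches the node, and the roles of the two nodes are exchanged. These terms cancel, and
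\[
\Phi^\epsilon(\xi_*y)=-2e^\epsilon.
\]

On $T_{\mathrm{node}}$, the normal class is
\[
-\psi_x-\psi_{x'}=-4[x=w]-\sum_i[x=p_i],
\]
where each divisor consists of two sections. At $x=w$, the persistent node contributes $-8e$, and the new separating node contributes $e^0+e^1$. At $x=p_i$, a rational bridge carrying the marking $i$ joins $p_i$ to $w$. Cutting the persistent node gives the curve in which $x$ and $i$ have collided at $p_i$. By Lemma \ref{lem:coll} this contributes $-2(e+e_i)$. Cutting the new node gives the curve in which $x$ is at $p_i$, while $x'$ and $i$ have collided at $w$. This contributes $2e_i$. So
\[
\Phi_{T_{\mathrm{node}}}(\xi_*y)=-4(m+2)e+e^0+e^1.
\]
The three formulas give $\Phi(\xi_*y)=0$. By \eqref{eq:exc}, $\Phi$ descends to $\Ph^{n+4}(\Rcal_{3;n})$.

\vskip 0.5em
\emph{Step 3: $\Phi$ kills negligible classes.} Now let $y\in\Ph^{n+2}(\Rcal^\et_{3;n})$, pull it back to $\widetilde\Rcal$, and put $y':=\frac12\nu_*y$. We claim that
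\begin{equation}\label{eq:claim}
\pr_J(y')=0\quad\text{whenever $J$ omits $x$ or $x'$.}
\end{equation}
The class $y'$ is symmetric in $x$ and $x'$. It also satisfies $\sigma_{ix}^*y'=\sigma_{ix'}^*y'$ on $\Rcal^\rt_{2;N\setminus i}$. Indeed, after gluing, both maps produce a rational bridge from $x$ to $x'$ which carries the marking $i$. We apply Lemma \ref{lem:coll} to this identity.

First take a tuple which omits $i$ and $x'$. We find that $\pr_J(y')=0$ when $J$ is an ordering of $\{1,\dots,n\}$. Next take a tuple which omits $i$ and another marking $l$. We find that replacing $x$ by $i$, or replacing $x'$ by $i$, gives the same value. By symmetry, if $J$ is an ordering of $\{1,\dots,n,x\}\setminus\{l\}$, then $\pr_J(y')$ is unchanged when $x$ and $i$ are transposed. As $i$ varies, these transpositions generate $\mathfrak S_n$. So $\pr_J(y')=0$ by \eqref{eq:noinv}, and \eqref{eq:claim} follows.

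On each test family, $t^*\psi_i$ is, up to $K_i$, the sum of the sections along which the marking $i$ lies on a rational bridge. Hence $\Phi(\psi_iy)$ is a combination of the values of $\pr$ on the restrictions of $y$ to these sections. For $T_{\mathrm{node}}$ the sum over the two sections vanishes, by Lemma \ref{lem:coll} and \eqref{eq:claim}. For $T_0^\epsilon$ and $T_i^\epsilon$ we degenerate $F$ to a nodal cubic, so that the section factors through $\sigma^\epsilon$. The value then vanishes by Lemmas \ref{lem:coll} and \ref{lem:cover} and \eqref{eq:claim}. Thus $\Phi(\psi_iy)=0$.

\vskip 0.5em
\emph{Step 4: the bi--elliptic classes.} Suppose that a curve in a test family carries an involution $\iota$ defining a point of $\ol\Ycal_{3,m}$. Then $\iota$ preserves $C$. At most one marking lies off $C$, and $\iota$ fixes no marking, so all markings lie on $C$. As $p_1$ and $p_2$ are not conjugate under the hyperelliptic involution, $\iota|_C$ is bi--elliptic. It does not fix $w$, since the stabiliser of $w$ is cyclic and contains the hyperelliptic involution. Therefore $T_{\mathrm{pen}}$ and the $T_i^\epsilon$ with $i\ge1$ do not meet $\ol\Ycal_{3,m}$.

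The remaining intersections lie over $\Ycal_{2,m}$. On $T_0^\epsilon$, the point $x$ is one of the two fixed points of $\iota|_C$, and $\iota$ acts on $F$ by $-1$. On $T_{\mathrm{node}}$ we have $x=\iota(w)$, with either descent. By Remark \ref{rem:node} these conditions describe the fibre products scheme--theoretically. Each is \'etale of degree $2$ over the pullback of $\Ycal_{2,m}$ to $B$. It has the expected dimension, and so counts with multiplicity one.

If $\eta$ has type $*$ on $C$, all these points have type $*$. Suppose that $\eta$ has type $0$. On $T_{\mathrm{node}}$ the two points have types $0$ and $1$, as in Lemma \ref{lem:loop}. On $T_0^\epsilon$ both have type $\epsilon$, because a lift of $-1$ to $\eta^1$ has signs $+,+,-,-$ at the four fixed points. The coefficient of $\pr(b^0_{2,m})$ is therefore
\[
\varphi(0)+\varphi(1)+\frac{1-m}{3}\,\varphi(0)+\varphi(1),
\]
and that of $\pr(b^*_{2,m})$ is $\big(2+\frac{1-m}{3}+1\big)\varphi(*)$.
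\end{proof}

\begin{remark}
For $\varphi=\mathbf 1$ we get $\Phi(u^*\beta_{3,m})=\frac{10-m}{3}\pr(u^*\beta_{2,m})$. The zero at $m=10$ is an independent check on the multiplicities. Any other value would give $\beta_{13,0}\ne0$ by Proposition \ref{prop:two} and Lemma \ref{lem:loop}, contradicting Proposition \ref{prop:van}.
\end{remark}

\subsection{The classes in arbitrary genus}

\begin{proposition}\label{prop:all}
Assume $g\ge3$, or $g=2$ and $m$ even.
\begin{enumerate}[label=$\roman*)$]
\item If $g+m\ge8$, then $b^0_{g,m}$ is not negligible.
\item If $g+m=12$ or $g+m\ge14$, then $\beta_{g,m}$ is not negligible.
\end{enumerate}
\end{proposition}

\begin{proof}
The operator $\partial$ preserves the indicator function of type $0$, and $\partial\mathbf 1=2\cdot\mathbf 1$. By Lemma \ref{lem:loop}$\,i)$, it suffices to show that $b^0_{g,m}$, respectively $u^*\beta_{g,m}$, is not negligible when $m$ is even and $g\in\{2,3\}$. For $g=2$ this is Proposition \ref{prop:two}. For $g=3$ we have $m\ge6$ in $i)$ and $m\ge12$ in $ii)$. The factors $\frac{4-m}{3}$ and $\frac{10-m}{3}$, respectively, are then non--zero. We conclude by Propositions \ref{prop:key} and \ref{prop:two}.
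\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The vanishing follows from Propositions \ref{prop:van}$\,i)$ and \ref{prop:odd}. In the other cases the class is not negligible, by Proposition \ref{prop:all}$\,i)$. Its codimension is at least $g-1$, so it is not tautological.
\end{proof}

\begin{remark}
For any $n\ge12$, the pullback of $b^0_{2,6}$ to $\Rcal_{2;n}$ has non--zero image under $\pr_{(1,\dots,12)}$. So the existence statement of \cite[Theorem 1.2]{CR} holds without a parity hypothesis in genus $2$ as well.
\end{remark}

To separate the types $0$ and $*$, we use the correspondence $U$ on $\Rcal_{g;n}$ formed by the pairs $(\eta,\eta')$ with non--trivial Weil pairing. A related correspondence is used in \cite{CR6}. As $U$ is finite \'etale over $\Mcal_{g,n}$, it preserves negligible classes. A point $\eta$ pairs non--trivially with two elements of $M$ if $\eta\notin M^\perp$, and with none otherwise. A point $\eta\ne0$ pairs non--trivially with $2^{2g-1}$ elements outside $M^\perp$ if $\eta\in M$, and with $3\cdot2^{2g-3}$ otherwise. Hence
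\begin{equation}\label{eq:U}
Ub^0_{g,m}=2b^*_{g,m},\qquad Ub^*_{g,m}=2^{2g-3}\big(b^0_{g,m}+3\,b_{g,m}(\mathbf 1)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Suppose that $b_{g,m}(\varphi)$ is negligible. We first show that $\varphi(t)=0$ for $1\le t\le\frac{g-1}{2}$, by induction on $g\ge4$ with $g+m$ fixed. By Proposition \ref{prop:all}$\,ii)$, $\beta_{g-1,m+1}$ is not negligible. So Lemma \ref{lem:loop}$\,ii)$ gives $\varphi(1)=0$, which settles $g=4$. For $g\ge5$, Lemma \ref{lem:loop}$\,i)$ and the induction hypothesis give $\varphi(t)+\varphi(t+1)=0$ for $1\le t\le\frac{g-2}{2}$. The claim follows.

Thus $\varphi(0)b^0_{g,m}+\varphi(*)b^*_{g,m}$ is negligible, and so is its image under $U$. By \eqref{eq:U}, the coefficient of type $1$ in this image is $3\cdot2^{2g-3}\varphi(*)$. The claim gives $\varphi(*)=0$. Finally $\varphi(0)=0$ by Proposition \ref{prop:all}$\,i)$. This proves the independence.

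If $g\le11$ or $g=13$, then $b_{g,0}(\mathbf 1)=0$ by Proposition \ref{prop:van}$\,ii)$, and this is a non--trivial relation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:each}]
Suppose that $b^*_{g,0}=0$. Applying $u^*u_*$ gives $b_{g,0}(\mathbf 1)=0$. Then $b^0_{g,0}=0$ by \eqref{eq:U}, which contradicts Theorem \ref{thm:main}.

Let $\varphi$ be the indicator function of a type $t\ne*$. If $g$ is even, $\partial^{g-2}\varphi$ is a positive multiple of the indicator function of type $0$. We conclude by Lemma \ref{lem:loop} and Proposition \ref{prop:two}. By Theorem \ref{thm:indep}, only $g=9,11,13$ remain. Proposition \ref{prop:key} shows that $\Phi(b_{3,g-3}(\partial^{g-3}\varphi))$ is a positive multiple of
\[
\left((7-g)\left[\binom{g-3}{t}+\binom{g-3}{t-2}\right]+12\binom{g-3}{t-1}\right)\pr(b^0_{2,g-3}).
\]
The coefficient vanishes exactly when $2t(g-1-t)=(g-2)(g-7)$. For these three genera and $t\le\frac{g-1}{2}$, this happens only at $(g,t)=(9,1)$. In all other cases Lemma \ref{lem:loop} and Proposition \ref{prop:two} apply again.
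\end{proof}

\end{document}
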